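\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\HG}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Complete minors and the total domatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{total domatic number} $d_t(G)$ is the maximum size of a family of pairwise disjoint total dominating sets of a graph $G$.
No minimum degree forces $d_t(G)\ge 2$ in general, whereas minimum degree $3$ was recently shown to force it in planar graphs.

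In this paper, we find the corresponding threshold for graphs with no $K_p$ minor, for every $p$, up to an absolute additive constant.
Minimum degree $p+278$ forces two disjoint total dominating sets, and minimum degree $p-2$ does not.
For $k$ disjoint total dominating sets, minimum degree $p+(1+o(1))k\ln k$ suffices, where the error term does not depend on $p$.
This is asymptotically best possible whenever such graphs exist.
No assumption is made on the order or the maximum degree.
The main tool is a new extremal inequality for hypergraphs whose incidence graph has no $K_p$ minor, with constants independent of $p$.
It also shows that the incidence graph of a non-$2$-colorable hypergraph with all hyperedges of size at least $r$ has a complete minor of order $r-O(1)$.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} total domatic number, coupon coloring, graph minor, hypergraph coloring, blocking set

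\smallskip
\noindent\textbf{2020 MSC:} 05C69, 05C83, 05C15, 05D40

\section{Introduction}\label{sec:intro}

Graphs are finite and simple throughout.
Hypergraphs are finite and may have repeated hyperedges.
We write $N_G(v)$ for the neighborhood of a vertex $v$ of a graph $G$, and $\delta(G)$ for the minimum degree.
In a hypergraph, $\deg(v)$ is the number of hyperedges containing $v$, and $\deg(u,v)$ is the number containing both $u$ and $v$.
The \emph{incidence graph} $I(\HG)$ of a hypergraph $\HG$ is the bipartite graph that joins each hyperedge to its vertices.
Colorings need not be proper, and a vertex \emph{sees} a color if one of its neighbors has that color.

\subsection{The total domatic number}\label{sub:dt}

A set of vertices of a graph $G$ is \emph{total dominating} if it contains a neighbor of every vertex.
The \emph{total domatic number} $d_t(G)$, due to Cockayne, Dawes, and Hedetniemi \cite{CDH}, is the maximum number of pairwise disjoint such sets.
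Thus $d_t(G)\ge k$ exactly when $G$ has a $k$-coloring in which every vertex sees all $k$ colors, a \emph{coupon coloring} in the terminology of \cite{CKTV}.
Already the question whether $d_t(G)\ge2$ is NP-complete \cite{HT}.

For regular graphs the picture is now clear.
Every $r$-regular graph with $r\ge4$ has $d_t(G)\ge 2$ \cite{Thom92,HY13}, and Chen, Kim, Tait, and Verstra\"ete \cite{CKTV} proved $d_t(G)\ge(1-o(1))r/\ln r$.
The cubic case was recently treated by Choi, Kwon, and Park.

\begin{theorem}[{\cite[Theorem~1.4]{CKP}}]\label{thm:ckp}
A connected cubic graph with adjacency matrix $A$ has total domatic number $1$ if and only if $|\det A|$ equals the permanent of $A$.
\end{theorem}

These results depend on regularity.
Theorem~\ref{thm:ckp} rests on a theorem of Seymour \cite{Seymour} about hypergraphs with equally many vertices and hyperedges.
The probabilistic bounds, including that of Feige, Halld\'orsson, Kortsarz, and Srinivasan \cite{FHKS} for ordinary domination, deteriorate as the maximum degree grows.
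In an irregular graph, a large set of vertices may have only a few neighbors in total, and then the conclusion can fail.
Zelinka \cite{Zelinka} showed that there are graphs with $d_t(G)=1$ and arbitrarily large minimum degree.
One example is the incidence graph of all $r$-subsets of a set of size $2r-1$.

\subsection{Excluded minors}\label{sub:minors}

Planarity can take the place of regularity.
Goddard and Henning \cite{GH} asked for two disjoint total dominating sets in planar triangulations, and Francis, Illickan, Jose, and Rajendraprasad \cite{FIJR} found them.
The latter authors conjectured the following more general statement, which was proved by Rotenberg, Rutschmann, and Thomassen.

\begin{theorem}[\cite{RRT}]\label{thm:rrt}
Every planar graph $G$ with $\delta(G)\ge3$ has $d_t(G)\ge2$.
\end{theorem}

It is natural to ask what replaces the number $3$ when an arbitrary complete minor is excluded.
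For $p\ge3$ and $k\ge2$, let $f(p,k)$ be the least integer such that every $K_p$-minor-free graph $G$ with $\delta(G)\ge f(p,k)$ has $d_t(G)\ge k$.
Let $D(p)$ be the largest minimum degree of a $K_p$-minor-free graph.
Kostochka \cite{Kostochka} and Thomason \cite{Thomason} proved that $D(p)=\Theta(p\sqrt{\ln p})$.
We have $f(p,k)\le D(p)+1$ for the trivial reason that no graph meets the hypothesis.
We are not aware of a better earlier bound for large $p$, even when $k=2$.
Other graph classes in which large minimum degree forces many disjoint dominating sets are studied in \cite{CDLPZ}.

\subsection{Main results}\label{sub:results}

Our upper bounds hold in a form that needs no assumption on the minimum degree: all vertices of large degree can be served at once.

\begin{theorem}\label{thm:explicit}
Let $p,k\ge2$.
Every $K_p$-minor-free graph has a $k$-coloring in which each vertex of degree at least $p+200\,k\ln k$ sees all $k$ colors.
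\end{theorem}

For large $k$ we obtain the optimal constant.

\begin{theorem}\label{thm:asymptotic}
For every $\eps>0$ there is $k_0$ such that the following holds for all $k\ge k_0$ and all $p\ge2$.
Every $K_p$-minor-free graph has a $k$-coloring in which each vertex of degree at least $p+(1+\eps)k\ln k$ sees all $k$ colors.
\end{theorem}

Both terms of the bound are needed.

\begin{theorem}\label{thm:lower}
\begin{itemize}
\item[\rm(i)] For every $p\ge3$ there is a $K_p$-minor-free graph $G$ with $\delta(G)=p-2$ and $d_t(G)=1$.
\item[\rm(ii)] For every $\eps\in(0,1)$ there is $k_0$ such that the following holds for all $k\ge k_0$ and all $p\ge3$.
If $\delta$ is a positive integer with $\delta\le p+(1-\eps)k\ln k$ and $\delta\le D(p)$, then there is a $K_p$-minor-free graph $G$ with $\delta(G)\ge\delta$ and $d_t(G)<k$.
\end{itemize}
\end{theorem}

Taking $p=5$ in (i) shows that Theorem~\ref{thm:rrt} does not extend to $K_5$-minor-free graphs.
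Since $400\ln2<278$, the three theorems together give the following.

\begin{corollary}\label{cor:threshold}
For every $p\ge3$ we have $p-1\le f(p,2)\le p+278$.
Moreover,
\[
f(p,k)=\min\{\,p+(1+o(1))\,k\ln k,\ D(p)+1\,\},
\]
where $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $p$.
\end{corollary}

Let $h(G)$ be the order of a largest complete minor of $G$.
Theorem~\ref{thm:asymptotic} with $p=h(G)+1$ gives a bound for arbitrary graphs.
It has the same form as the bound for regular graphs, with the degree replaced by its excess over $h(G)$.

\begin{corollary}\label{cor:hadwiger}
If $r=\delta(G)-h(G)$ tends to infinity, then $d_t(G)\ge(1-o(1))\,r/\ln r$.
\end{corollary}

We do not determine the additive constant for $k=2$, and our bounds do not contain Theorem~\ref{thm:rrt}.
See Question~\ref{q:exact}.

The proofs rest on the next theorem, which limits how far the hyperedges of a hypergraph can outnumber its vertices.

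\begin{theorem}\label{thm:key}
Let $p\ge2$ and $\sigma\ge1$ be integers.
Let $\HG$ be a hypergraph such that every hyperedge has at least $p-2+\sigma$ vertices and $I(\HG)$ has no $K_p$ minor.
Then
\[
|E(\HG)|\le(20+\ln\sigma)\sum_{v\in V(\HG)}\left(\frac{\deg(v)}{\sigma}\right)^{3/4}.
\]
\end{theorem}

For $\sigma=1$ the size $p-1$ cannot be lowered, as many copies of one hyperedge of size $p-2$ show.
The closest earlier result that we know is a counting argument of Edwards, Kang, Kim, Oum, and Seymour \cite{EKKOS}, which gives $|E(\HG)|\le c(p)|V(\HG)|$ under the hypotheses for $\sigma=1$.
A related result for $K_6$ is in \cite{CSSS}.
The factor $c(p)$ grows with $p$, and using it in the local lemma leaves an error term that also grows with $p$.
In Theorem~\ref{thm:key} the right-hand side does not involve $p$ at all.

Section~\ref{sec:prelim} lists the standard facts we use, and Section~\ref{sec:key} proves Theorem~\ref{thm:key}.
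Theorems~\ref{thm:explicit} and~\ref{thm:asymptotic} are proved in Section~\ref{sec:color}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.
Section~\ref{sec:blocking} gives consequences for blocking sets and satisfiability.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minors}

A graph has a $K_p$ minor if and only if it has $p$ pairwise disjoint connected subgraphs, any two of which are joined by an edge.
The following facts are standard.

\begin{observation}\label{obs:minor}
Let $p\ge3$.
\begin{itemize}
\item[\rm(1)] A graph with a tree-decomposition whose bags have at most $p-1$ vertices has no $K_p$ minor.
\item[\rm(2)] A graph obtained from two disjoint $K_p$-minor-free graphs by identifying one vertex of each has no $K_p$ minor.
\end{itemize}
\end{observation}

\subsection{The local lemma}

We use the Lov\'asz local lemma in the following form.

\begin{lemma}\label{lem:lll}
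Consider finitely many independent random variables and finitely many events, each event $E$ being determined by a specified set of $n_E$ of the variables.
Suppose that there are $\eta>0$ and weights $z_E\in(0,1/2]$ such that
\begin{itemize}
\item[\rm(1)] for each variable, the events that use it have total weight at most $\eta$, and
\item[\rm(2)] $\Pr(E)\le z_E\,e^{-2\eta n_E}$ for each event $E$.
\end{itemize}
Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
By the general local lemma \cite[Lemma~5.1.1]{AS}, it suffices to have $\Pr(E)\le z_E\prod_{E'}(1-z_{E'})$, where $E'$ runs over the other events sharing a variable with $E$.
These events have total weight at most $\eta n_E$, and $1-z\ge e^{-2z}$ for $0\le z\le1/2$.
So the product is at least $e^{-2\eta n_E}$.
\end{proof}

\section{Hypergraphs and proof of Theorem~\ref{thm:key}}\label{sec:key}

The proof starts from an idea of Mader \cite{Mader}: in a minimal counterexample to a density bound, every contraction must destroy many edges.
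We measure density by a strictly concave function of the degrees.
This forces two vertices in a common hyperedge to share a number of hyperedges that grows with their degrees.
We then build a complete minor one vertex at a time, in increasing order of degree.

\subsection{A minimal counterexample}

Fix $p$ and $\sigma$, and put $\lambda=20+\ln\sigma$.
Call a hypergraph $\HG$ \emph{admissible} if its hyperedges have \emph{at most} $p-2+\sigma$ vertices and $I(\HG)$ has no $K_p$ minor.
For a vertex $v$ write $x_v=\deg(v)/\sigma$, and define
\[
\Phi(\HG)=\sum_{e\in E(\HG)}\frac{\max\{|e|-p+2,\,0\}}{\sigma}\;-\;\lambda\sum_{v\in V(\HG)}x_v^{3/4}.
\]
We show that $\Phi(\HG)\le0$ for every admissible $\HG$.
Theorem~\ref{thm:key} follows, because shrinking every hyperedge to size exactly $p-2+\sigma$ increases no degree and makes the first sum equal to $|E(\HG)|$.

Suppose that some admissible $\HG$ has $\Phi(\HG)>0$, and choose one with $|V(\HG)|+|E(\HG)|$ minimum.
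Then $\HG$ has a hyperedge, and every smaller admissible hypergraph $\HG'$ satisfies $\Phi(\HG')-\Phi(\HG)<0$.
Note that deleting a hyperedge lowers the first sum by at most $1$, and removing one vertex from one hyperedge lowers it by at most $1/\sigma$.

\begin{claim}\label{cl:profile}
\begin{itemize}
\item[\rm(1)] Every vertex $v$ satisfies $x_v^{1/4}>\lambda$.
\item[\rm(2)] Every hyperedge has at least $p-1$ vertices.
\item[\rm(3)] For every $y>0$, every hyperedge has fewer than $\sigma y^{1/4}/10$ vertices $v$ with $x_v\le y$.
\end{itemize}
\end{claim}

\begin{proof}
(1) Removing $v$ from the vertex set and from all hyperedges changes $\Phi$ by at least $-x_v+\lambda x_v^{3/4}$, and this must be negative.

(2) Deleting a hyperedge with at most $p-2$ vertices does not lower $\Phi$.

(3) Delete a hyperedge $e$.
For $v\in e$, concavity gives $x_v^{3/4}-(x_v-1/\sigma)^{3/4}\ge\frac{3}{4\sigma}x_v^{-1/4}$.
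So $\Phi$ changes by at least $-1+\frac{3\lambda}{4\sigma}\sum_{v\in e}x_v^{-1/4}$.
Hence
\[
\sum_{v\in e}x_v^{-1/4}<\frac{4\sigma}{3\lambda}<\frac{\sigma}{10}.
\]
Each vertex with $x_v\le y$ contributes at least $y^{-1/4}$ to this sum.
\end{proof}

Two distinct vertices are \emph{collinear} if some hyperedge contains both.
We call a pair of distinct vertices $u,v$ \emph{heavy} if
\[
\deg(u,v)>3\sigma\min\{x_u,x_v\}^{3/4}.
\]

\begin{claim}\label{cl:heavy}
Let $u,v$ be distinct vertices and let $y=\min\{x_u,x_v\}$.
Suppose that $u$ and $v$ are collinear, or that both are collinear with a third vertex $w$ satisfying $x_w\le y^{3/4}$.
Then the pair $u,v$ is heavy.
\end{claim}

\begin{proof}
In $I(\HG)$ there is a path $P$ of the form $u,e,v$ or $u,e,w,e',v$, where $e,e'$ are hyperedges and $w$ is as in the statement.
Form $\HG'$ as follows.
Delete the hyperedges on $P$.
If $w$ lies on $P$, remove it from the vertex set and from all hyperedges.
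Finally, identify $u$ and $v$.
Then $I(\HG')$ is a subgraph of the graph obtained from $I(\HG)$ by contracting $P$.
No hyperedge has grown, so $\HG'$ is admissible and smaller than $\HG$.

The three steps lower the first sum in $\Phi$ by at most $2$, $y^{3/4}$, and $\deg(u,v)/\sigma$, respectively.
The identified vertex has degree at most $\deg(u)+\deg(v)$, and no other degree increases.
The function $z\mapsto(y+z)^{3/4}-z^{3/4}$ is decreasing, so
\[
x_u^{3/4}+x_v^{3/4}-(x_u+x_v)^{3/4}\ge(2-2^{3/4})\,y^{3/4}>0.3\,y^{3/4}.
\]
Since $\lambda\ge20$, we get
\[
0>\Phi(\HG')-\Phi(\HG)\ge-2-y^{3/4}-\frac{\deg(u,v)}{\sigma}+6y^{3/4}.
\]
As $y\ge1$ by Claim~\ref{cl:profile}(1), the claim follows.
\end{proof}

\subsection{Finding the minor}

For a vertex $w$, let
\[
Y(w)=\{u:\ u\text{ is collinear with }w\text{ and }x_u\ge x_w^{4/3}\}.
\]
By Claim~\ref{cl:profile}(3) with $y=x_w^{4/3}$,
\begin{equation}\label{eq:outside}
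|e\setminus Y(w)|<\sigma x_w^{1/3}/10\qquad\text{for every hyperedge $e$ containing $w$.}
\end{equation}
Call $w$ \emph{rich} if $|Y(w)|\ge p-1$.
If $w$ is not rich, then any one hyperedge at $w$ contains almost all of $Y(w)$, and this is what makes $w$ cheap to use in a minor.
The next claim lets us avoid rich vertices.

\begin{claim}\label{cl:start}
There are a set $N$ of $p-1$ vertices of $\HG$, none of them rich, and a connected subgraph $Z_0$ of $I(\HG)-N$ containing a neighbor of every vertex of $N$, such that
\begin{itemize}
\item[\rm(1)] every pair of vertices of $N$ is heavy;
\item[\rm(2)] for every $y>0$, at most $\sigma y^{1/4}/5$ vertices $v\in N$ have $x_v\le y$;
\item[\rm(3)] $Z_0$ contains at most $\sigma y_0^{1/4}/5$ hyperedges, where $y_0=\min_{v\in N}x_v$.
\end{itemize}
\end{claim}

\begin{proof}
By Claim~\ref{cl:profile}(1), we have $\sigma x_v^{1/4}/10>1$ for every vertex $v$.
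If no vertex is rich, let $N$ consist of $p-1$ vertices of a hyperedge $e$, and let $Z_0$ consist of $e$ alone.
Claims~\ref{cl:profile} and~\ref{cl:heavy} then give (1)--(3).

Otherwise, let $w$ be a rich vertex of maximum degree, and let $e$ be a hyperedge containing $w$.
Choose $N\subseteq Y(w)$ of size $p-1$ with as many vertices in $e$ as possible.
Every $v\in N$ has $x_v\ge x_w^{4/3}>x_w$, so it is not rich.
Also $x_w\le y_0^{3/4}$, so Claim~\ref{cl:heavy} gives (1).
Since $|e|\ge p-1$, the choice of $N$ and \eqref{eq:outside} give
\[
|N\setminus e|\le|e\setminus Y(w)|<\sigma x_w^{1/3}/10\le\sigma y_0^{1/4}/10.
\]
Statement (2) is trivial for $y<y_0$.
For $y\ge y_0$ it follows from this bound and Claim~\ref{cl:profile}(3).

Let $Z_0$ be the star of $I(\HG)$ with center $w$ whose leaves are $e$ and, for each $v\in N\setminus e$, one hyperedge containing $v$ and $w$.
It contains at most $1+\sigma y_0^{1/4}/10\le\sigma y_0^{1/4}/5$ hyperedges, which gives (3).
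\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $N$ and $Z_0$ from Claim~\ref{cl:start}.
Write $N=\{v_1,\dots,v_{p-1}\}$ in nondecreasing order of degree.
We construct pairwise disjoint families $\FF_1,\dots,\FF_{p-1}$ of hyperedges, none of them in $Z_0$, such that for each $i$:
\begin{itemize}
\item every member of $\FF_i$ contains $v_i$;
\item every $v_j$ with $j>i$ lies in some member of $\FF_i$;
\item $|\FF_i|\le x_{v_i}^{1/2}$.
\end{itemize}
Then $Z_0$ and the stars $\{v_i\}\cup\FF_i$ are $p$ disjoint connected subgraphs of $I(\HG)$, any two of which are joined by an edge.
This contradicts admissibility and completes the proof.

Suppose that $\FF_1,\dots,\FF_{i-1}$ have been chosen, and put $x=x_{v_i}$.
Call a hyperedge \emph{free} if it contains $v_i$ and belongs neither to $Z_0$ nor to an earlier family.
By Claim~\ref{cl:start}(2), we have $i\le\sigma x^{1/4}/5$.
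So the number of hyperedges in $Z_0$ and the earlier families is at most
\[
\frac{\sigma x^{1/4}}{5}+\frac{\sigma x^{1/4}}{5}\cdot x^{1/2}<\sigma x^{3/4}.
\]
Since $\deg(v_i)=\sigma x$, there is a free hyperedge $e$, and there are at most $\sigma x$ free hyperedges.
By Claim~\ref{cl:start}(1), each $v_j$ with $j>i$ lies in more than $2\sigma x^{3/4}$ of them.

Let $T$ be the set of vertices $v_j\notin e$ with $j>i$.
By Claim~\ref{cl:start}(2), at most $\sigma x^{1/3}/5$ members of $T$ have $x_{v_j}<x^{4/3}$.
The others lie in $Y(v_i)\setminus e$.
As $v_i$ is not rich, $|Y(v_i)|<p-1\le|e|$, and so by \eqref{eq:outside},
\[
|Y(v_i)\setminus e|<|e\setminus Y(v_i)|<\sigma x^{1/3}/10.
\]
Thus $|T|\le\sigma x^{1/3}$.
Using $\ln\sigma<\lambda<x^{1/4}$ and $\frac13\ln x\le\frac12x^{1/4}$, we obtain $|T|\le\exp(\frac32x^{1/4})$.

We cover $T$ greedily.
By averaging, for every subset of $T$ some free hyperedge contains at least a $2x^{-1/4}$ fraction of it.
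After $m$ steps, at most $\exp(\frac32x^{1/4}-2mx^{-1/4})$ vertices remain uncovered.
Hence at most $\frac34x^{1/2}+1$ free hyperedges cover $T$.
Let $\FF_i$ consist of these and $e$.
Since $x^{1/2}>400$, we have $|\FF_i|\le\frac34x^{1/2}+2\le x^{1/2}$, as required.
\end{proof}

\section{Coupon colorings and proofs of Theorems~\ref{thm:explicit} and~\ref{thm:asymptotic}}\label{sec:color}

Subsection~\ref{sub:select} uses Theorem~\ref{thm:key} to shrink the neighborhoods so that they overlap little.
The other two subsections color the resulting sets.

\subsection{Shrinking the neighborhoods}\label{sub:select}

\begin{lemma}\label{lem:select}
Let $p\ge2$, $\sigma\ge1$, and $s$ be integers with $s\ge\max\{\sigma,3\lambda\}$, where $\lambda=20+\ln\sigma$.
For $j\ge s$ put
\[
\psi(j)=\sigma\left(\frac{3\lambda j^2}{s\sigma}\right)^{4},
\]
so that $\psi(j)\le j^8$.
Let $G$ be a $K_p$-minor-free graph, and let $U$ be the set of its vertices of degree at least $p+\sigma+s-1$.
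Then there are sets $W_a\subseteq N_G(a)$ with $|W_a|\ge s$, one for each $a\in U$, with the following property.
For every $j\ge s$, each vertex of $G$ lies in $W_a$ for at most $\psi(j)$ vertices $a\in U$ with $|W_a|\le j$.
\end{lemma}

\begin{proof}
For $A\subseteq U$ let $d_A(v)=|N_G(v)\cap A|$.
We first prove the following statement.
\begin{itemize}
\item[$(*)$] For every nonempty $A\subseteq U$, there are $a\in A$ and $j\ge s$ such that at least $j$ neighbors $v$ of $a$ satisfy $d_A(v)\le\psi(j)$.
\end{itemize}
Suppose that $(*)$ fails for $A$.
Let $B=\{v\in V(G):d_A(v)>\psi(s)\}$ and $y_v=d_A(v)/\sigma$.
Fix $a\in A$ and list its neighbors in nondecreasing order of $d_A$.
For every $j\ge s$, the $j$th neighbor has $d_A(v)>\psi(j)$.
Hence $a$ has at least $p+\sigma$ neighbors in $B$, and
\[
\sum_{v\in N_G(a)\cap B}y_v^{-1/4}\le s\cdot\frac{\sigma}{3\lambda s}+\sum_{j>s}\frac{s\sigma}{3\lambda j^2}\le\frac{2\sigma}{3\lambda}.
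\]
When we sum this over $a\in A$, each $v\in B$ is counted $\sigma y_v$ times.
Therefore
\[
S:=\sum_{v\in B}y_v^{3/4}\le\frac{2|A|}{3\lambda}.
\]
Since $s\ge\sigma$, every $v\in B$ has $y_v\ge1$, and so $|B|\le S$.

Consider the hypergraph on $B$ with a hyperedge $N_G(a)\cap B$ for each $a\in A\setminus B$.
Its incidence graph is a subgraph of $G$, because $A\setminus B$ and $B$ are disjoint.
Each $v\in B$ has degree at most $d_A(v)$ in it.
Theorem~\ref{thm:key} gives $|A\setminus B|\le\lambda S$.
Then $|A|\le(\lambda+1)S<|A|$, a contradiction.
This proves $(*)$.

Now start with $A=U$ and repeat the following step until $A$ is empty.
Take $a$ and $j$ as in $(*)$, let $W_a$ consist of $j$ neighbors $v$ of $a$ with $d_A(v)\le\psi(j)$, and remove $a$ from $A$.

Fix a vertex $v$ and an integer $j\ge s$.
Among the vertices $a$ with $v\in W_a$ and $|W_a|\le j$, if there are any, consider the first one removed.
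Just before its removal, all of these vertices were neighbors of $v$ in $A$, and $d_A(v)\le\psi(|W_a|)\le\psi(j)$.
So there are at most $\psi(j)$ of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sub:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Apply Lemma~\ref{lem:select} with $\sigma=1$ and $s=\lceil200k\ln k\rceil$.
Then $U$ is the set of vertices of degree at least $p+200k\ln k$.
Color the vertices independently and uniformly with $k$ colors.
For $a\in U$, let $E_a$ be the event that some color is absent from $W_a$.
With $j=|W_a|$, we have $\Pr(E_a)\le ke^{-j/k}$.
Give $E_a$ the weight $j^{-10}$, and let $\eta=1/(4k)$.

The events that use a given vertex have total weight at most
\[
\sum_{j\ge s}j^8\cdot j^{-10}\le\frac1{s-1}\le\eta,
\]
so Lemma~\ref{lem:lll}(1) holds.
Condition (2) follows from $kj^{10}\le e^{j/(2k)}$, and since $k\le j$, it is enough to check that $j\ge22k\ln j$.
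As $j/\ln j$ is increasing for $j\ge3$, we need only check this at the real number $j_0=200k\ln k$.
Using $\ln\ln k\le\ln k-1$, we get $\ln j_0\le4.3+2\ln k$.
Moreover, $22(4.3+2\ln k)\le200\ln k$ for $k\ge2$.
By Lemma~\ref{lem:lll}, there is a coloring in which every $W_a$ contains all $k$ colors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymptotic}}

We color in two rounds, with the second round repairing the defects of the first.
This device is used for graphs of bounded degree in \cite{FHKS,CKTV}.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
It suffices to prove the theorem with $1+4\eps$ in place of $1+\eps$, where $0<\eps<1$.
All estimates below hold for $k$ large in terms of $\eps$, and none of them involves $p$.
Put
\[
k'=\lceil(1+\eps)k\rceil\le2k,\qquad s=\lceil(1+\eps)k'\ln k\rceil,\qquad q=\lceil k^{1-\eps/2}\rceil.
\]
Apply Lemma~\ref{lem:select} with $\sigma=k$.
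Since $\sigma+s-1\le(1+4\eps)k\ln k$, it is enough to find a $k$-coloring in which every $W_a$ contains all colors.
Call $W_a$ \emph{small} if $|W_a|\le100s$, and \emph{large} otherwise.
Each vertex lies in at most
\[
\Delta:=\psi(100s)=O(k\ln^8k)
\]
small sets.
In particular, $100s\Delta\le k^3$.

\medskip
\noindent\emph{First round.}
Color the vertices independently and uniformly with the colors $1,\dots,k'$.
Say that a color is \emph{wanted} at $v$ if it is absent from some small set containing $v$.
For a vertex $v$, let $S_v$ be the event that at least $q$ colors are wanted at $v$.
For a large set $W_a$, let $L_a$ be the event that one of the colors $1,\dots,k$ is absent from $W_a$.

To bound $\Pr(S_v)$, fix distinct colors $c_1,\dots,c_q$ and small sets $X_1,\dots,X_q$ containing $v$, with repetitions allowed.
Suppose that $c_i$ is absent from $X_i$ for every $i$.
Then a vertex that lies in $X_i$ for exactly $\mu$ indices $i$ avoids $\mu$ specified colors.
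This has probability $1-\mu/k'\le(1-1/k')^{\mu}$.
Multiplying over the vertices, the whole event has probability at most $(1-1/k')^{sq}\le k^{-(1+\eps)q}$.
Hence
\[
\Pr(S_v)\le\binom{k'}{q}\Delta^qk^{-(1+\eps)q}\le\left(\frac{ek'\Delta}{qk^{1+\eps}}\right)^q\le e^{-q},
\]
since the expression in parentheses is $O(k^{-\eps/2}\ln^8k)$.

We apply Lemma~\ref{lem:lll} with $\eta=k^{-3}$.
Give each $S_v$ the weight $k^{-7}$, and give $L_a$ the weight $|W_a|^{-13}$.
The event $S_v$ is determined by the colors on the small sets containing $v$.
So it uses at most $k^3$ vertices, and each vertex is used by at most $k^3$ such events.
The total weight at a vertex is therefore at most
\[
k^3\cdot k^{-7}+\sum_{j>100s}j^8\cdot j^{-13}\le2k^{-4}\le\eta.
\]
Condition (2) holds for $S_v$ because $e^{-q}\le k^{-7}e^{-2}$.
For a large set of size $j$, we have $j>100k\ln k$ and hence $j\ge42k\ln j$.
Thus $kj^{13}\le e^{j/(3k)}$, and
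\[
\Pr(L_a)\le ke^{-j/(2k)}\le j^{-13}e^{-j/(6k)}\le j^{-13}e^{-2\eta j}.
\]
So we may fix a coloring in which no $S_v$ and no $L_a$ occurs.

\medskip
\noindent\emph{Second round.}
Call a vertex \emph{spare} if its color is greater than $k$.
Only spare vertices will be recolored, so each large set keeps all of the colors $1,\dots,k$.
Fewer than $q$ colors are absent from any small set.
Hence each small set contains at least $k'-k-q\ge\eps k/2$ spare vertices.

Recolor each spare vertex $v$ independently with a color chosen uniformly from those of $1,\dots,k$ that are wanted at $v$ after the first round.
If there is no such color, use color $1$.
For each small set $W_a$ and each color $c\le k$ absent from it after the first round, consider the event that no spare vertex of $W_a$ receives $c$.
The color $c$ is wanted at every vertex of $W_a$, and fewer than $q$ colors are wanted at any vertex.
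So this event has probability at most
\[
(1-1/q)^{\eps k/2}\le\exp(-\eps k^{\eps/2}/4)\le k^{-6}e^{-2}.
\]
It uses at most $100s\le k^3$ vertices, and each vertex is used by at most $k\Delta\le k^3$ such events.
By Lemma~\ref{lem:lll} with all weights $k^{-6}$ and $\eta=k^{-3}$, we can avoid all of them.
In the resulting $k$-coloring, every $W_a$ contains all $k$ colors.
\end{proof}

\section{Trees, transversals, and proof of Theorem~\ref{thm:lower}}\label{sec:lower}

A \emph{transversal} of a hypergraph is a set of vertices meeting every hyperedge.
The next construction forces a monochromatic path in a rooted tree.
This is a well-known way of obtaining non-$2$-colorable hypergraphs; see, for example, the related constructions in \cite{AKRWZ}.

\begin{lemma}\label{lem:tree}
Let $p\ge3$, $k\ge2$, $a\ge1$, and $1\le\delta\le D(p)$.
Let $\HG_0$ be a hypergraph with $m\ge1$ hyperedges, each of size at least $\delta-a$, that does not have $k-1$ pairwise disjoint transversals.
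Suppose that $a+m\le p-2$, or that $\HG_0$ has no vertices and $a+m\le p-1$.
Then there is a $K_p$-minor-free graph $G$ with $\delta(G)\ge\delta$ and $d_t(G)<k$.
\end{lemma}

\begin{proof}
Take a rooted tree $T$ in which every non-leaf has $\delta$ children and every path from the root to a leaf has $a$ vertices.
For $u\in V(T)$, let $A_u$ be the vertex set of the path from the root to $u$.
We build a graph $G_0$ from the vertices of $T$, without the edges of $T$, as follows.
\begin{itemize}
\item For each non-leaf $u$, add a vertex $h_u$ adjacent to the children of $u$.
\item For each leaf $\ell$, add a new copy of $I(\HG_0)$.
Let $Q_\ell$ be the set of its $m$ vertices that represent hyperedges, and join every vertex of $Q_\ell$ to all of $A_\ell$.
\end{itemize}
Let $Q$ consist of all the vertices $h_u$ and all the sets $Q_\ell$.
Every vertex of $Q$ has degree at least $\delta$.

Suppose that in some $k$-coloring every vertex of $Q$ sees all colors.
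Every non-leaf of $T$ then has a child of each color.
So there is a leaf $\ell$ for which $A_\ell$ is monochromatic.
Each of the other $k-1$ colors gives a transversal of the copy of $\HG_0$ at $\ell$, a contradiction.

Next we describe a tree-decomposition of $G_0$.
For each $u\in V(T)$ take the bag $A_u$.
For a non-leaf $u$, attach the bag $A_u\cup\{h_u\}$ to $A_u$.
For each child $c$ of $u$, join $A_u\cup\{h_u\}$ to $A_c$ through the bag $A_c\cup\{h_u\}$.
For a leaf $\ell$, attach the bag $A_\ell\cup Q_\ell$ to $A_\ell$.
Finally, for each vertex $v$ of the copy of $\HG_0$ at $\ell$, attach the bag $A_\ell\cup Q_\ell\cup\{v\}$ to $A_\ell\cup Q_\ell$.
Every bag has at most $a+m+1$ vertices, and at most $a+m$ if $\HG_0$ has no vertices.
By Observation~\ref{obs:minor}(1), $G_0$ has no $K_p$ minor.

Since $\delta\le D(p)$, there is a $K_p$-minor-free graph $F$ with $\delta(F)\ge\delta$.
Obtain $G$ by identifying each vertex of $V(G_0)\setminus Q$ with one vertex of its own copy of $F$.
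Then $\delta(G)\ge\delta$, and $G$ has no $K_p$ minor by Observation~\ref{obs:minor}(2).
The neighborhoods of the vertices of $Q$ are unchanged, so $d_t(G)<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Apply Lemma~\ref{lem:tree} with $k=2$ and $a=\delta=p-2$, where $\HG_0$ has no vertices and one empty hyperedge.
This hypergraph has no transversal, and $D(p)\ge p-2$ because of $K_{p-1}$.
The vertex in each $Q_\ell$ has degree exactly $p-2$.

(ii) Let $k$ be large in terms of $\eps$, and put $m=\lceil k^{1-\eps/4}\rceil$.
If $p<m+3$, then $D(p)=O(m\sqrt{\ln m})<k$.
In that case any $K_p$-minor-free graph $G$ with $\delta(G)=D(p)$ will do, since $d_t(G)\le\delta(G)$.

So assume that $a:=p-2-m\ge1$.
Then
\[
\delta-a\le(1-\eps)k\ln k+m+2\le(1-3\eps/4)\,k\ln k.
\]
Put $\alpha=1/\ln k$, $\tau=\lfloor(1-\eps/2)\ln^2k\rfloor$, and $n=(k-1)\tau$.
Let $\HG_0$ be a random hypergraph with $n$ vertices and $m$ hyperedges, in which each vertex belongs to each hyperedge independently with probability $\alpha$.
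The expected size of a hyperedge is $(1-\eps/2-o(1))k\ln k$.
By Chernoff's inequality and the union bound, with probability $1-o(1)$ all hyperedges have size at least $\delta-a$.

If $\HG_0$ has $k-1$ disjoint transversals, then it has a transversal of size $\tau$.
A fixed set of $\tau$ vertices misses a given hyperedge with probability $(1-\alpha)^\tau=k^{-1+\eps/2+o(1)}$.
So this set is a transversal with probability at most
\[
\exp\bigl(-m(1-\alpha)^\tau\bigr)=\exp\bigl(-k^{\eps/4+o(1)}\bigr).
\]
There are at most $n^\tau=\exp(O(\ln^3k))$ such sets.
Hence, with probability $1-o(1)$, none of them is a transversal.
Some choice of $\HG_0$ therefore satisfies the hypotheses of Lemma~\ref{lem:tree}, and the result follows.
\end{proof}

\section{Blocking sets and satisfiability}\label{sec:blocking}

A \emph{blocking set} of a hypergraph is a transversal whose complement is also a transversal.
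So a hypergraph has a blocking set exactly when it has a $2$-coloring with no monochromatic hyperedge.
Choi, Kwon, and Park \cite{CKP} showed that the incidence graph of a $3$-configuration without a blocking set contains a $6$-cycle.
For large hyperedges, and without any regularity, the absence of a blocking set forces a large complete minor.

\begin{corollary}\label{cor:blocking}
Let $r\ge280$, and let $\HG$ be a hypergraph whose hyperedges all have at least $r$ vertices.
If $\HG$ has no blocking set, then $I(\HG)$ has a $K_{r-278}$ minor.
On the other hand, there is such a hypergraph whose incidence graph has no $K_{r+2}$ minor.
\end{corollary}

\begin{proof}
For the first statement, apply Theorem~\ref{thm:explicit} to $I(\HG)$ with $k=2$ and $p=r-278$.
For the second, take the graph $G_0$ in the proof of Theorem~\ref{thm:lower}(i) with $p=r+2$.
It is the incidence graph of the hypergraph formed by the neighborhoods of the vertices of $Q$.
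\end{proof}

The proof of Theorem~\ref{thm:explicit} is not sensitive to signs.
The incidence graph of a Boolean formula in conjunctive normal form joins each clause to the variables that occur in it.

\begin{corollary}\label{cor:sat}
Let $p\ge2$.
If every clause of a formula in conjunctive normal form involves at least $p+278$ distinct variables, and its incidence graph has no $K_p$ minor, then the formula is satisfiable.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:select} to the incidence graph with $\sigma=1$ and $s=278$, and choose a truth assignment uniformly at random.
For a clause $a$ with $|W_a|=j$, the probability that all its literals on the variables of $W_a$ are false is at most $2^{-j}\le2e^{-j/2}$.
The calculation of Subsection~\ref{sub:explicit} with $k=2$ now applies without change.
\end{proof}

We have made no attempt to optimize the number $278$.
We know no example that improves on Theorem~\ref{thm:lower}(i), which leaves the following question.

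\begin{question}\label{q:exact}
Does every $K_p$-minor-free graph with minimum degree at least $p-1$ have two disjoint total dominating sets?
\end{question}

\end{document}
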